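\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{An elementary proof of the Mellin--Barnes formula\\
for the hyperbolic Sutherland wave function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kharchev and Khoroshkin proved that an explicit Mellin--Barnes integral is an eigenfunction of the $n$-particle hyperbolic Sutherland Hamiltonian for every coupling $g>0$. Their proof rests on an infinite-dimensional Gelfand--Zetlin representation of $\mathfrak{gl}(n)$ and on its central character. We give a short, self-contained proof in which all the representation theory is replaced by one recursion for the residues of rational functions of one variable.
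\end{abstract}

\section{The theorem}

Let $\gamma=(\gamma_{m,k})_{1\le k\le m\le n}$ be a triangular array of variables whose last row $\gamma_{n,k}=\lambda_k$ is fixed. Write $X_m$ for the set of the $m$ variables in row $m$, with $X_0=\varnothing$, and put
\[
\sigma_m=\sum_{t\in X_m}t,\qquad q_m=\sum_{t\in X_m}t^2,\qquad h_m=\sigma_m-\sigma_{m-1}.
\]
In terms of the even function $k_c(d)=\Gamma\bigl(\frac{c+d}2\bigr)\Gamma\bigl(\frac{c-d}2\bigr)$, define
\[
K(\gamma)=\prod_{m=1}^{n-1}
\frac{\prod_{t\in X_m,\ y\in X_{m+1}}k_g(t-y)}
{\prod_{\{t,y\}\subset X_m}k_0(t-y)\,k_{2g}(t-y)},
\qquad
\av f=\int f(\gamma)\,K(\gamma)\,e^{h\cdot x}\,d\gamma .
\]
Here $\{t,y\}$ runs over two-element subsets, $h\cdot x=\sum_{m=1}^nh_mx_m$ with $x\in\R^n$, and every variable in rows $1,\dots,n-1$ is integrated over $\ii\R$. Set
\[
\Phi(x)=\av 1,\qquad \delta(x)=\prod_{i<j}|\sinh(x_i-x_j)|^g,\qquad \Psi=\delta\,\Phi,
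\]
and write $\partial_i=\partial/\partial x_i$ and $\Delta=\sum_i\partial_i^2$.

\begin{theorem}[{Kharchev--Khoroshkin \cite[Theorem 1]{KK}}]
Let $g>0$ and $\lambda\in(\ii\R)^n$. The integral $\Phi$ converges absolutely and is smooth on $\R^n$, and $\Phi(0)\ne0$. At every point with distinct coordinates,
\[
\sum_i\partial_i\Psi=\Bigl(\sum_i\lambda_i\Bigr)\Psi,
\qquad
\Bigl(-\Delta+\sum_{i<j}\frac{2g(g-1)}{\sinh^2(x_i-x_j)}\Bigr)\Psi
=-\Bigl(\sum_i\lambda_i^2\Bigr)\Psi .
\]
\end{theorem}

\paragraph{Known proofs.}
The case $g=1/2$ is due to Gerasimov, Kharchev and Lebedev \cite{GKL}. The proof for general $g$ in \cite{KK} is the simplest earlier proof we know. It uses a contour shift to reduce the theorem to two identities between rational functions. Those identities are then derived from three inputs:
\begin{enumerate}
\item the theorem that the Gelfand--Zetlin difference operators satisfy all the relations of $\mathfrak{gl}(n)$, including the Serre relations \cite[\S2]{GKL};
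\item explicit formulas for all root vectors in this representation, found by iterated commutators;
\item the value of the quadratic Casimir element, obtained in \cite[\S2]{GKL} by proving that the centre acts by scalars and evaluating the Capelli determinant on a Whittaker vector.
\end{enumerate}
For convergence, \cite{KK} quotes an estimate of Iorgov and Shadura \cite{IS}.

There is also a longer route. Belousov, Cherepanov, Derkachov and Khoroshkin \cite{BCDK} identify $\Phi$ with the Euler-type eigenfunction of Halln\"as and Ruijsenaars \cite{HR}, working first with $g>1$. This gives more than the theorem, but it uses two families of Baxter operators, a limit from the Ruijsenaars system and a multiple hypergeometric identity.

\paragraph{What is new.}
We show that none of the inputs 1--3 is needed. We introduce generating functions in one auxiliary variable $s$ and observe that their residues obey the recursion \eqref{rec}. The recursion immediately gives two partial fraction expansions, \eqref{PA} and \eqref{PB}, and the required identities are their coefficients of $1/s$. We also prove convergence directly.

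The weights \eqref{w}, the two identities themselves, and the way they are combined with a contour shift are due to \cite{KK}. All of this is proved here from scratch. We assume only basic complex analysis and the standard properties of the gamma function: its poles, its functional equation and Stirling's formula.

\section{Two partial fraction expansions}

For $1\le i<j\le n$, a \emph{path of type $(i,j)$} is a sequence $p=(t_i,\dots,t_{j-1})$ with $t_m\in X_m$. Its two weights are
\begin{equation}\label{w}
w_p^\pm=\prod_{m=i}^{j-1}
\frac{\prod_{y\in(X_{m-1}\cup X_{m+1})\setminus p}\,(t_m-y\pm g)}
{\prod_{y\in X_m\setminus p}\,(t_m-y)(t_m-y\pm2g)} .
\end{equation}
In other words, each factor $k_c(t-y)$ of $K$ with $t\in p$ and $y\notin p$ contributes $t-y\pm c$, on the same side of the fraction bar. Let $W_{ij}^\pm$ be the sum of $w_p^\pm$ over all paths of type $(i,j)$, and let $W_{ii}^\pm=0$.

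\begin{lemma}\label{alg}
For $1\le i\le j\le n$ we have the identities of rational functions
\begin{align}
W_{ij}^+-W_{ij}^-&=2g\,(h_i-h_j),\label{A}\\
\sum_{l=1}^{j-1}\bigl(W_{lj}^++W_{lj}^-\bigr)&=h_j^2-(q_j-q_{j-1})+j(j-1)g^2.\label{B}
\end{align}
\end{lemma}

\begin{proof}
We may assume that no difference of two distinct entries of the array lies in $\{0,\pm g,\pm2g\}$. All finite poles below are then simple. Put
\[
P_j(s)=\prod_{t\in X_j}(s-t),\qquad
R_j(s)=\frac{P_{j-1}(s)\,P_{j+1}(s)}{P_j(s-g)\,P_j(s+g)}\quad(1\le j<n),
\]
and define the generating functions\footnote{Pole cancellations of the kind used here are familiar from the nested Bethe ansatz and from $qq$-characters \cite{N}. We use no result from either subject.}
\[
F_{ii}^\pm(s)=s,\qquad
F_{ij}^\pm(s)=\sum_{p\text{ of type }(i,j)}\frac{w_p^\pm}{s-t_{j-1}}\quad(i<j).
\]
The coefficient of $1/s$ in the expansion of $F_{ij}^\pm$ at infinity is $W_{ij}^\pm$.

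\medskip\noindent\emph{The recursion.}
For $t\in X_j$ with $j<n$, let
\[
r^\pm(t)=\Res_{s=t\pm g}R_j(s)=\frac{P_{j-1}(t\pm g)\,P_{j+1}(t\pm g)}{P_j'(t)\,P_j(t\pm2g)} .
\]
By \eqref{w}, the one-entry path $(t)$ has weight $\pm2g\,r^\pm(t)$. If $t$ is appended to a path $p$ ending at $u\in X_{j-1}$, the weights of $p$ and $(t)$ multiply, except that the factors $u-t\pm g$ and $t-u\pm g$ are dropped. Hence
\[
w_{(p,t)}^\pm=w_p^\pm\,\frac{\pm2g\,r^\pm(t)}{g^2-(t-u)^2}
=r^\pm(t)\Bigl(\frac{w_p^\pm}{t\pm g-u}-\frac{w_p^\pm}{t\mp g-u}\Bigr).
\]
Summing over $p$ gives
\begin{equation}\label{rec}
\Res_{s=t}F_{i,j+1}^\pm(s)=r^\pm(t)\,\bigl[F_{ij}^\pm(t\pm g)-F_{ij}^\pm(t\mp g)\bigr],
\qquad t\in X_j .
\end{equation}
This also holds for $i=j$, because $F_{jj}^\pm(s)=s$.

\medskip\noindent\emph{Proof of \eqref{A}.}
Fix $i$. We show by induction on $j=i,\dots,n-1$ that
\begin{equation}\label{PA}
2g+F_{i,j+1}^+(s-g)-F_{i,j+1}^-(s+g)=R_j(s)\,\bigl[2g+F_{ij}^+(s)-F_{ij}^-(s)\bigr].
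\end{equation}
Both sides tend to $2g$ at infinity. Both have poles only at the points $t\pm g$ with $t\in X_j$, since the factor $P_{j-1}$ of $R_j$ cancels the poles of the bracket. To compare residues, note that
\[
2g+F_{ij}^+(t-g)-F_{ij}^-(t+g)=0\qquad(t\in X_j).
\]
For $j=i$ this is immediate. For $j>i$ it is the previous case of \eqref{PA} at $s=t$, where $R_{j-1}$ vanishes. Subtracting this zero, we see that at $s=t\pm g$ the bracket in \eqref{PA} equals
$\pm[F_{ij}^\pm(t\pm g)-F_{ij}^\pm(t\mp g)]$.
So the residues agree by \eqref{rec}, and \eqref{PA} follows.

Since $R_j(s)=1+(h_j-h_{j+1})/s+O(s^{-2})$, the coefficient of $1/s$ in \eqref{PA} reads
\[
W_{i,j+1}^+-W_{i,j+1}^-=W_{ij}^+-W_{ij}^-+2g\,(h_j-h_{j+1}).
\]
This telescopes to \eqref{A}.

\medskip\noindent\emph{Proof of \eqref{B}.}
We show by induction on $j=1,\dots,n$ that
\begin{equation}\label{PB}
\sum_{l=1}^jF_{lj}^\pm(s)=\frac{P_j(s\pm g)}{P_{j-1}(s)}+(\text{a term independent of }s).
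\end{equation}
This is clear for $j=1$. If it holds for $j$, then by \eqref{rec} the residue of $\sum_{l=1}^{j+1}F_{l,j+1}^\pm$ at $t\in X_j$ is
\[
r^\pm(t)\Bigl[\frac{P_j(t\pm2g)}{P_{j-1}(t\pm g)}-0\Bigr]=\frac{P_{j+1}(t\pm g)}{P_j'(t)} .
\]
This is the residue of $P_{j+1}(s\pm g)/P_j(s)$. Neither function has other finite poles, and both are $s+O(1)$ at infinity. This proves \eqref{PB} for $j+1$.

The fraction in \eqref{PB} equals $s\exp\bigl(-\alpha/s-\beta/(2s^2)+O(s^{-3})\bigr)$, where
\[
\alpha=h_j\mp jg,\qquad \beta=q_j-q_{j-1}\mp2g\sigma_j+jg^2 .
\]
The coefficient of $1/s$ therefore gives $\sum_{l<j}W_{lj}^\pm=(\alpha^2-\beta)/2$. Adding the two signs gives \eqref{B}.
\end{proof}

The denominators in \eqref{w} do not involve $\lambda$. So for every fixed $\lambda$, including those with repeated entries, \eqref{A} and \eqref{B} hold almost everywhere on the contour.

\section{Convergence and the contour shift}

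Write $\|\gamma\|=\max_{m,k}|\gamma_{m,k}|$. The next lemma plays the role of the estimates in \cite{GKL,IS}.

\begin{lemma}\label{decay}
There is a constant $C$ such that $|K(\gamma)|\le C(1+\|\gamma\|)^Ce^{-\pi\|\gamma\|}$ on the contour. Such a bound still holds if the arguments of the gamma functions in $K$ are shifted by complex constants, provided that the arguments in the numerator keep positive real part. It is locally uniform in these constants.
\end{lemma}

\begin{proof}
Let $u=\Im\gamma$ and put
\[
S_m=\sum_{k,l}|u_{m,k}-u_{m+1,l}|,\qquad D_m=\sum_{k<l}|u_{m,k}-u_{m,l}|,\qquad
\Omega=\sum_{m=1}^{n-1}(S_m-2D_m).
\]
Stirling's formula gives $|\Gamma(z)|^{\pm1}\le C(1+|z|)^Ce^{\mp\pi|\Im z|/2}$ in any closed vertical strip of finite width, which for the upper sign must lie in $\Re z>0$. So the kernel, shifted or not, is bounded by a polynomial in $\|\gamma\|$ times $e^{-\pi\Omega/2}$.

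Sort rows $m$ and $m+1$ of $u$ as $a_1\ge\dots\ge a_m$ and $b_1\ge\dots\ge b_{m+1}$. Then
\[
D_m+D_{m+1}=\sum_k(m+1-2k)a_k+\sum_l(m+2-2l)b_l
=\sum_{l\le k}(b_l-a_k)+\sum_{l>k}(a_k-b_l).
\]
Subtract this termwise from $S_m=\sum_{k,l}|a_k-b_l|$. Every difference is nonnegative, and keeping only $k=l=1$ gives
\[
S_m-D_m-D_{m+1}\ge2\max(0,\,M_m-M_{m+1}),\qquad M_m=\max_ku_{m,k}.
\]
Sum over $m$. Since $D_1=0$ and $D_n\ge0$, we get $\Omega\ge2(M_r-M_n)$ for every $r$. The same argument applies to $-u$, so $\Omega\ge2\|\gamma\|-2\max_k|\lambda_k|$.
\end{proof}

\begin{lemma}\label{shift}
For a path $p$ of type $(i,j)$, the integrals $\av{w_p^\pm}$ converge absolutely, and
\[
\av{w_p^-}=e^{2(x_i-x_j)}\av{w_p^+}.
\]
\end{lemma}

\begin{proof}
The product $w_p^-K$ is obtained from $K$ by replacing each factor $k_c(d)$, where $d=t-y$, $t\in p$ and $y\notin p$, with
\[
\tilde k_c(d)=(d-c)\,k_c(d)=-2\,\Gamma\Bigl(\frac{c+d}2\Bigr)\Gamma\Bigl(\frac{c+2-d}2\Bigr).
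\]
The number of replaced factors is even. Indeed, those in the denominator come in pairs, and the numerator has $\sum_{m=i}^{j-1}2m-2(j-i-1)$ of them.

Let $G_\tau(\gamma)$ be the result of adding $\tau$ to every entry of $p$ in $w_p^-Ke^{h\cdot x}$. This changes only the replaced factors, where $d$ becomes $d+\tau$, and the exponential, which is multiplied by $e^{\tau(x_i-x_j)}$. Since $\tilde k_c(d+2)=-(d+c)\,k_c(d)$ and the signs cancel,
\[
G_0=w_p^-Ke^{h\cdot x},\qquad G_2=e^{2(x_i-x_j)}\,w_p^+Ke^{h\cdot x}.
\]
For $\gamma$ on the contour and $-g<\Re\tau<2+g$, all gamma functions in the numerator of $G_\tau$ have arguments with positive real part, while $1/\Gamma$ is entire. By Lemma~\ref{decay}, the integral $I(\tau)=\int G_\tau\,d\gamma$ converges absolutely and is holomorphic in this strip. An imaginary change of $\tau$ is a translation along the contour, so it does not change $I$. Hence $I$ is constant, and $I(0)=I(2)$.
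\end{proof}

\section{Proof of the theorem}

By Lemma~\ref{decay}, $\Phi$ converges absolutely and can be differentiated any number of times under the integral sign, where $\partial_m$ inserts the factor $h_m$. On the contour each $k_c(d)$ equals $|\Gamma(\frac{c+d}2)|^2$, so $K>0$ almost everywhere and $\Phi(0)\ne0$. The first-order equation holds because $\sum_mh_m=\sum_i\lambda_i$ and $\sum_i\partial_i\delta=0$.

Put $c_{ij}=\coth(x_i-x_j)$ and $\kappa=g^2\sum_{j=1}^nj(j-1)=g^2n(n^2-1)/3$. For $i<j$, Lemma~\ref{shift} and \eqref{A} give
\[
\av{W_{ij}^++W_{ij}^-}
=\frac{1+e^{2(x_i-x_j)}}{1-e^{2(x_i-x_j)}}\,\av{W_{ij}^+-W_{ij}^-}
=-2g\,c_{ij}\,(\partial_i-\partial_j)\Phi .
\]
By \eqref{B}, the sum of the left sides over all pairs $i<j$ is $\av{\sum_jh_j^2-q_n+\kappa}=(\Delta-q_n+\kappa)\Phi$. Therefore
\begin{equation}\label{red}
\Delta\Phi+2g\sum_{i<j}c_{ij}(\partial_i-\partial_j)\Phi+\kappa\,\Phi=q_n\Phi .
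\end{equation}

It remains to make the standard conjugation by $\delta$. We have $\partial_i\log\delta=g\sum_{j\ne i}c_{ij}$. Also $c_{ij}^2=1+\sinh^{-2}(x_i-x_j)$, and the addition formula for $\coth$ gives $c_{ij}c_{ik}+c_{ji}c_{jk}+c_{ki}c_{kj}=1$ for distinct $i,j,k$. Hence
\[
\frac{\Delta\delta}{\delta}=V+2g^2\left[\binom n2+\binom n3\right]=V+\kappa,
\qquad V=\sum_{i<j}\frac{2g(g-1)}{\sinh^2(x_i-x_j)} .
\]
The Leibniz rule and \eqref{red} now give
\[
\Delta\Psi=\delta\Bigl(\Delta\Phi+2g\sum_{i<j}c_{ij}(\partial_i-\partial_j)\Phi+(V+\kappa)\Phi\Bigr)=(V+q_n)\Psi .
\]
Since $q_n=\sum_i\lambda_i^2$, this is the second-order equation. \qed

\end{document}
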